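\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\into}{\int_\Omega}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title[Long time behavior of exit-time Mean Field Games]{Long time behavior of exit-time Mean Field Games: selection of the mass and sharp turnpike rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long time behavior of second-order monotone mean field games in a bounded domain with absorbing boundary, for the Hamiltonian $|\nabla u|^p$, $1<p\le2$. Far from the initial and final times, either the population is nearly extinct, or the solution is close to an ergodic equilibrium with state constraints, although no constraint is imposed on the agents. The mass of this equilibrium is selected by the sign of the ergodic constant. When only a part of the population leaves, the turnpike is not exponential. For coercive couplings the mass converges at an algebraic rate, with exact exponent $\frac{p-1}{3-p}$. Under a generic condition we also compute the leading terms of the mass and of the value function.
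\end{abstract}

\maketitle

\section{Introduction}

Mean Field Games (MFG) originate in the works of Lasry and Lions \cite{LL} and of Huang, Caines and Malham\'e \cite{HCM}. A central result of the theory is the \emph{turnpike property}: a second-order monotone game with a long horizon is exponentially close to a stationary ergodic equilibrium, except near the initial and final times. On the torus this was proved in \cite{CLLP1,CLLP2,P,CP,CiP}; see \cite{CCDE} for the whole space. In all these results the mass of the population is conserved.

In models of default, evacuation or exhaustion of resources, an agent quits the game when its state reaches the boundary of a domain $\Omega$ (see e.g. \cite{CF,DGR}). The mass is then an unknown, and the first question is how many agents remain. For a single Hamilton--Jacobi equation, Barles, Porretta and Tabet Tchamba \cite{BPT} showed that the Dirichlet problem is governed in long time by the ergodic state constraint problem of Lasry and Lions \cite{LLSC}. Porretta and Ricciardi \cite{PR} solved the corresponding ergodic MFG system (see also \cite{Sar,GR}), and predicted that it would play a role in the long time behavior of exit-time problems. As far as we know, this link has not been established. The available long time results concern minimal-time games, where every agent wants to leave \cite{DMS}, and first-order games where the constraint is imposed from the start \cite{CCMW}. The aim of this paper is to prove the link and to find the rate of convergence.

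Let us describe the model. An agent moves according to $dX_t=a_t\,dt+\sqrt2\,dB_t$ until the first exit time $\tau$ from $\Omega$, and minimizes
\[
\mathbb E\Big[\int_0^{T\wedge\tau}\big((p-1)p^{-p'}|a_t|^{p'}+F(X_t,m(t))\big)\,dt+G(X_T,m(T))\mathbf 1_{\{\tau>T\}}\Big].
\]
Here $1<p\le2$, $p'=\frac p{p-1}$, and $m(t)$ is the density of the agents who are still playing. Equilibria solve
\begin{equation}\label{mfg}
\begin{cases}
-u_t-\Delta u+|\nabla u|^p=F(x,m(t))&\text{in }(0,T)\times\Omega,\\
m_t-\Delta m-p\dive(m|\nabla u|^{p-2}\nabla u)=0&\text{in }(0,T)\times\Omega,\\
u=m=0&\text{on }(0,T)\times\partial\Omega,\\
m(0)=m_0,\qquad u(T)=G(\cdot,m(T)).
\end{cases}
\end{equation}
The mass $M(t)=\into m(t)\,dx$ decreases from $M(0)=1$. For each $\bar M\in[0,1]$, the ergodic game with state constraints and mass $\bar M$ is
\begin{equation}\label{erg}
\begin{cases}
-\Delta\bar u+|\nabla\bar u|^p+\bar\lambda=F(x,\bar M\bar\mu)&\text{in }\Omega,\\
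-\Delta\bar\mu-p\dive(\bar\mu|\nabla\bar u|^{p-2}\nabla\bar u)=0&\text{in }\Omega,\\
\into\bar\mu\,dx=1,\qquad \bar u\to+\infty\ \text{ at }\partial\Omega .
\end{cases}
\end{equation}
By \cite{PR} it has a solution $(\lambda(\bar M),u_{\bar M},\mu_{\bar M})$, unique up to an additive constant in $u_{\bar M}$. The function $\lambda$ is continuous and nondecreasing, and it is strictly increasing if $F$ is strictly monotone (Lemma \ref{lem:lambda}). If $\lambda$ has at most one zero, we define
\[
M_*=\begin{cases}0&\text{if }\lambda(0)\ge0,\\ \text{the zero of }\lambda&\text{if }\lambda(0)<0<\lambda(1),\\ 1&\text{if }\lambda(1)\le0,\end{cases}
\qquad u_*=u_{M_*},\qquad m_*=M_*\mu_{M_*}.
\]
We set $\ell=\ell(t)=1+\min(t,T-t)$. A limit \emph{as $\ell\to\infty$} is taken along arbitrary sequences of horizons $T$, solutions of \eqref{mfg} and times $t$ such that $\ell(t)\to\infty$. Our first result holds under the conditions on $F$ used in \cite{PR}, extended to measures of mass at most one.

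\begin{thm}\label{thm1}
Let $\Omega$ be a smooth bounded domain and $1<p\le2$. Assume \eqref{F1}--\eqref{data}, and that $\lambda$ has at most one zero in $[0,1]$. Then $m(t)\to m_*$ in $L^1(\Omega)$ as $\ell\to\infty$. Moreover:

\smallskip
(i) If $\lambda(0)>0$, then $M(t)\le Ce^{-ct}$. As $\ell\to\infty$, $u(t)$ converges uniformly to the solution $u_\infty$ of $-\Delta u_\infty+|\nabla u_\infty|^p=F(x,0)$ which vanishes on $\partial\Omega$.

\smallskip
(ii) If $\lambda(0)<0$, set $K(t)=\into(u_*-u(t))\mu_{M_*}dx$. As $\ell\to\infty$,
\[
K(t)\to+\infty,\qquad \dot K(t)\to\lambda(M_*),\qquad u(t)+K(t)\to u_*\ \text{ in }C^1_{loc}(\Omega),
\]
and $m(t)\to m_*$ locally uniformly. In particular, $u(t,x)\sim\lambda(1)(T-t)$ if $\lambda(1)<0$.
\end{thm}

Thus agents leave until staying has no positive average cost, and the survivors behave as if they were forbidden to exit. If $\lambda$ has several zeros, there may be no turnpike at all (Remark \ref{rem:flat}).

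For a single equation, a vanishing ergodic constant is an exceptional case. The game drives itself to that case whenever $\lambda(0)<0<\lambda(1)$. Our second result describes this regime. Set
\[
\beta=\frac1{p-1},\qquad \alpha=\frac1{2\beta-1}=\frac{p-1}{3-p},\qquad c_p=\beta^\beta,\qquad
\Psi(r)=\begin{cases}\frac{c_p}{\beta-1}\,r^{1-\beta}&\text{if }p<2,\\ -\log r&\text{if }p=2.\end{cases}
\]
Writing $u_*=\Psi(\rho_*)$, we will see that the limit
\begin{equation}\label{kappa}
\kappa=\beta\lim_{r\to0}r^{-p'}\int_{\{\rho_*=r\}}m_*|\nabla\rho_*|\,dS
\end{equation}
exists in $(0,\infty)$. Finally, let $\Theta:[0,1]\to[0,\pi]$ be defined by
\[
\int_0^{\Theta(s)}(\sin\xi)^{2\beta-2}d\xi=sI_p,\qquad I_p=\int_0^\pi(\sin\xi)^{2\beta-2}d\xi .
\]

\begin{thm}\label{thm2}
Assume in addition the coercivity condition \eqref{coer}, and that $\lambda(0)<0<\lambda(1)$.

\smallskip
(i) There are $c,C>0$, independent of $T$, such that whenever $\ell\ge C$ we have
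\begin{gather*}
|M(t)-M_*|\le C\ell^{-\alpha},\qquad c\,\ell^{-1-\alpha}\le M(t)-M(t+1)\le C\ell^{-1-\alpha},\\
\Psi(C\ell^{-2\alpha})\le K(t)\le\Psi(c\,\ell^{-2\alpha}),\\
\frac1\ell\int_{t-\ell/4}^{t+\ell/4}\!\into\operatorname{dist}(x,\partial\Omega)^{2\beta}|\nabla u-\nabla u_*|^2\,dx\,ds\le C\ell^{-2\alpha}.
\end{gather*}

(ii) Suppose that $\lambda$ is differentiable at $M_*$. Then $\lambda'(M_*)>0$. Set $\gamma=\frac{\lambda'(M_*)}{2c_p\kappa}$ and $\delta_T=\big(\frac{I_p}{\kappa\gamma^\beta T}\big)^{\alpha}$. As $\ell\to\infty$,
\[
M(t)=M_*+\delta_T\cot\Theta(t/T)+o(\ell^{-\alpha}),\qquad \Psi^{-1}(K(t))\sim\frac{\gamma\,\delta_T^2}{\sin^2\Theta(t/T)} .
\]
\end{thm}

The differentiability in (ii) is generic. Indeed $\lambda$ is bi-Lipschitz under \eqref{coer}, so the condition holds for the coupling $F-c$ for almost every $c\in(\lambda(0),\lambda(1))$. For $p=2$ the expansions read
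\begin{align*}
M(t)&=M_*+\frac{2\pi}{\lambda'(M_*)\,T}\cot\frac{\pi t}T+o(1/\ell),\\
u(t,x)&=u_*(x)-2\log\Big(\frac T\pi\sin\frac{\pi t}T\Big)-\log\frac{\kappa\lambda'(M_*)}2+o(1).
\end{align*}
For $p<2$, $-u(T/2,x)$ is of order $T^{\frac{4-2p}{3-p}}$. This is larger than the order $T^{2-p}$ found in \cite{BPT} for a single critical equation. None of the leading terms depends on $m_0$ or $G$.

The proofs reduce \eqref{mfg} to the planar Hamiltonian system
\begin{equation}\label{ode}
\dot K=\lambda(M),\qquad \dot M=-\kappa\,\Psi^{-1}(K)^\beta .
\end{equation}
For $p=\frac32$ and affine $\lambda$, this is the radial Kepler problem. There are three ingredients. In Section 3 we show, uniformly in $T$, that $u$ has a boundary layer of width $\eps=\Psi^{-1}(K)$. This uses barriers in the spirit of \cite{LLSC,BPT} and the boundary scaling of \cite{PV}. In Section 4 we estimate the density and the flux through the layer, which leads to the second equation in \eqref{ode}. The first equation is more delicate, because an estimate against the single equilibrium $(u_*,m_*)$ produces errors as large as the terms we want to identify. In Section 5 we therefore use the duality argument of Lasry and Lions \cite{LL} against the equilibria of \emph{all} masses, each fitted with a moving boundary layer. This gives $(\dot K-\lambda(\bar M))(M-\bar M)\ge0$ for every $\bar M$, up to smaller errors, and Minty's device \cite{Mi} yields $\dot K=\lambda(M)$. We never linearize the MFG system, which is useful since $|\xi|^p$ is not $C^2$ for $p<2$.

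\section{Notations and assumptions}

The set $\Omega\subset\R^n$ is open, bounded, connected and smooth. We fix $d\in C^\infty(\overline\Omega)$, equal to the distance from $\partial\Omega$ near the boundary, with $0<d\le1$ and $|\nabla d|\le1$ in $\Omega$. We set $\Omega_r=\{d>r\}$ and $\Gamma_r=\{0<d<r\}$. Positive constants $c,C$ never depend on $T$, on $t$ or on the solution, unless stated otherwise. We write $a\asymp b$ for $cb\le a\le Cb$.

Let $\mathcal M$ be the set of nonnegative measures on $\overline\Omega$ of mass at most one, with the weak-$*$ topology. We assume that $F,G$ are continuous on $\overline\Omega\times\mathcal M$ and that, for all $m,\tilde m\in\mathcal M$,
\begin{gather}
\|F(\cdot,m)\|_{W^{1,\infty}(\Omega)}\le C_F,\label{F1}\\
\int\big(F(x,m)-F(x,\tilde m)\big)\,d(m-\tilde m)\ge0,\label{F2}\\
\|G(\cdot,m)\|_{C^2(\overline\Omega)}\le C_F,\quad G(\cdot,m)=0\text{ on }\partial\Omega,\quad 0\le m_0\in L^2(\Omega),\quad\into m_0=1 .\label{data}
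\end{gather}
For Theorem \ref{thm2} only, we require a variant of the coercivity condition of \cite{C}:
\begin{equation}\label{coer}
\int\big(F(x,m)-F(x,\tilde m)\big)\,d(m-\tilde m)\ge c_F\Big(\|F(\cdot,m)-F(\cdot,\tilde m)\|_{L^2}^2+|(m-\tilde m)(\overline\Omega)|^2\Big)
\end{equation}
for some $c_F>0$. The usual example $F=V+\xi*g(\xi*m)$ satisfies all the conditions on $F$. Here $V$ is Lipschitz, $\xi\in C_c^\infty(\R^n)$ is an even probability density, and $c\le g'\le C$.

A solution of \eqref{mfg} is a pair with $u,u_t,D^2u\in L^r((0,T)\times\Omega)$ for all $r<\infty$, and $m\in C([0,T];L^2)\cap L^2(0,T;H_0^1)$. Existence follows from the standard Schauder fixed point argument. Since $G$ need not be monotone, uniqueness may fail; our results hold for every solution. We write
\begin{gather*}
f=F(\cdot,m(t)),\qquad b=p|\nabla u|^{p-2}\nabla u,\qquad \cL\phi=\phi_t+\Delta\phi-b\cdot\nabla\phi,\\
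\cH[v]=-\Delta v+|\nabla v|^p,\qquad \cE(\xi,\eta)=|\xi|^p-|\eta|^p-p|\eta|^{p-2}\eta\cdot(\xi-\eta).
\end{gather*}
Recall that $\cE(\xi,\eta)\ge c(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2$. We have $p'=p\beta=\beta+1$, $\Psi'(r)=-c_pr^{-\beta}$ and $\Psi''=|\Psi'|^p$. Hence, if $v=\Psi(\rho)$,
\begin{equation}\label{change}
\cH[v]=\frac{c_p}{\rho^{\beta}}\Big(\Delta\rho+\beta\,\frac{|\nabla\rho|^p-|\nabla\rho|^2}{\rho}\Big),\qquad p|\nabla v|^{p-2}\nabla v=-p'\,\frac{|\nabla\rho|^{p-2}\nabla\rho}{\rho}.
\end{equation}
We also note that
\begin{equation}\label{psi}
r^{\beta-1}\big(\Psi(rs)-\Psi(rs')\big)=\Psi(s)-\Psi(s'),\qquad \int_1^\infty\Psi^{-1}(K)^\beta\,dK<\infty .
\end{equation}
We will use the classical weighted Poincar\'e inequality
\begin{equation}\label{poinc}
\inf_{a\in\R}\into|v-a|^s\,d^k\le C\into|\nabla v|^s\,d^k\qquad(s\ge1,\ k\ge0).
\end{equation}
It follows from the Poincar\'e inequality in $\Omega_r$ by integrating along the inner normals, on which the weight increases.

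\subsection{The ergodic system}
Given $\bar M$, we denote the solution of \eqref{erg} by $(\bar\lambda,\bar u,\bar\mu)$. We set $\bar m=\bar M\bar\mu$, $\bar f=F(\cdot,\bar m)$ and $\bar b=p|\nabla\bar u|^{p-2}\nabla\bar u$. We need the following facts from \cite[Theorem 1.1 and Sections 3--5]{PR}, applied to the coupling $F(x,\bar M\,\cdot)$. The gradient expansion goes back to \cite{PV,LP}.

\begin{prop}[\cite{PR}]\label{prop:PR}
Under \eqref{F1}--\eqref{F2}, system \eqref{erg} has a unique solution, up to a constant in $\bar u$. It satisfies
\[
|\bar\lambda|\le C,\qquad \nabla\bar u=-c_pd^{-\beta}\big(\nabla d+O(d)\big),\qquad |D^2\bar u|\le Cd^{-\beta-1},\qquad \bar\mu\asymp d^{\beta+1},
\]
with constants depending only on $\Omega$, $p$ and $C_F$.
\end{prop}

We normalize $\bar u$ by $\into\bar u\bar\mu=L_0$. Here $L_0$ is a large constant, independent of $\bar M$, which is fixed in Section 5; in particular $\bar u\ge1$. Let $\bar\rho=\Psi^{-1}(\bar u)$. Integrating the gradient expansion we find $\bar\rho\asymp d$ and $|\nabla\bar\rho|\le C$. Moreover, for some $\theta\in(0,\frac12]$,
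\begin{equation}\label{rhobar}
|\bar\rho/d-1|+|\nabla\bar\rho-\nabla d|\le Cd^\theta\qquad\text{if }p<2 .
\end{equation}
If $p=2$, then $\bar\rho$ is a principal Dirichlet eigenfunction of $-\Delta+\bar f$, and it is bounded in $C^2(\overline\Omega)$. For every $p$, the field $J=\nabla\bar\mu+\bar\mu\bar b$ is divergence free, and rescaled interior Schauder estimates give $|J|\le Cd^\beta$.

\begin{lem}\label{lem:stat}
(a) If $\phi\in W^{2,2}_{loc}(\Omega)$, $|\nabla\phi|\le Cd^{-\beta}$ and $\bar\mu\Delta\phi\in L^1(\Omega)$, then $\into(\Delta\phi-\bar b\cdot\nabla\phi)\bar\mu=0$.

(b) Let $\tilde m$ be a locally bounded weak solution of $\tilde m_t-\Delta\tilde m-\dive(\tilde m\bar b)=0$ in $\R\times\Omega$, with constant mass $\tilde M$. If $\sup_t\int_t^{t+1}\!\into\tilde m^2d^{-\beta-3}<\infty$, then $\tilde m=\tilde M\bar\mu$.
\end{lem}

\begin{proof}
Let $\eta_r$ be a cut-off which vanishes in $\Gamma_r$, equals $1$ in $\Omega_{2r}$, and satisfies $|\nabla\eta_r|\le C/r$. For (a) we have
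\[
\into(\Delta\phi-\bar b\cdot\nabla\phi)\bar\mu\eta_r=\into(\phi J-\bar\mu\nabla\phi)\cdot\nabla\eta_r=O\big(r^\beta\Psi(r)+r\big)\to0 .
\]
For (b), the function $h=\tilde m/\bar\mu-\tilde M$ solves $\bar\mu h_t=\dive(\bar\mu\nabla h)+J\cdot\nabla h$. We test with $h\eta_r^2$. After Young's inequality, the terms containing $\nabla\eta_r$ are bounded by $C\int_{\Gamma_{2r}}h^2\bar\mu d^{-2}$, which tends to zero in $L^1_{loc}(\R)$. Since $\into h\bar\mu=0$, \eqref{poinc} shows that $X=\into h^2\bar\mu$ satisfies $X'\le-\into|\nabla h|^2\bar\mu\le-cX$ on $\R$. The integrals of $X$ over unit intervals are bounded, so $X=0$.
\end{proof}

\begin{lem}\label{lem:lambda}
The map $\bar M\mapsto(\bar\lambda,\bar u,\bar\mu)$ is continuous from $[0,1]$ to $\R\times C^1_{loc}(\Omega)\times C(\overline\Omega)$, and $\lambda$ is nondecreasing. It is strictly increasing if \eqref{F2} is strict for measures of different mass, and it is bi-Lipschitz under \eqref{coer}.
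\end{lem}

\begin{proof}
The solutions form a precompact family, by Proposition \ref{prop:PR}. A limit solves \eqref{erg} in the sense of distributions and satisfies the same bounds. We apply Lemma \ref{lem:stat}(b) with the right-hand side frozen at its limit. It shows that the limit density is the invariant density, in the sense of \cite{PR}, of the limit drift. Continuity now follows from uniqueness.

Next, take two masses $M_1,M_2$. We integrate the difference of the two Hamilton--Jacobi equations against $\bar\mu_1$ and against $\bar\mu_2$. Lemma \ref{lem:stat}(a) and convexity give
\[
\into(\bar f_1-\bar f_2)\bar\mu_1\le\bar\lambda_1-\bar\lambda_2\le\into(\bar f_1-\bar f_2)\bar\mu_2 .
\]
Hence $(\bar\lambda_1-\bar\lambda_2)(M_1-M_2)\ge\into(\bar f_1-\bar f_2)(\bar m_1-\bar m_2)$ and $|\bar\lambda_1-\bar\lambda_2|\le C\|\bar f_1-\bar f_2\|_{L^2}$. The remaining claims follow.
\end{proof}

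\section{The Hamilton--Jacobi--Bellman equation}

In this section and the next, the only information we use on the coupling is $|f|\le C_F$. Let
\[
A(t)=-\min_{\overline\Omega}u(t)\ge0 .
\]
We first show that, away from the boundary, $u(t)$ stays within a bounded distance of its minimum.

\begin{lem}\label{lem:osc}
There is $C_1$ such that $|A(t)-A(s)|\le C_1(1+|t-s|)$ on $[0,T]$. Moreover, $u(t)+A(t)\le C_r$ in $\overline\Omega_r$ for every $r>0$.
\end{lem}

\begin{proof}
Let $v(\tau)=-u(T-\tau)$ and $B(\tau)=\max v(\tau)$. Then $v_\tau-\Delta v=|\nabla v|^p-f$. The maximum principle gives $v\ge-C$ and $B(\tau')\le B(\tau)+C_F(\tau'-\tau)$ for $\tau'\ge\tau$. Let $\varpi=d^{p'}/\into d^{p'}$ and $a(\tau)=\into v(\tau)\varpi$. Since $|\nabla\varpi|^{p'}\varpi^{1-p'}$ is bounded, Young's inequality yields
\begin{equation}\label{mean}
a'\ge\frac12\into|\nabla v|^p\varpi-C_0 .
\end{equation}
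Thus $y=B-a\ge0$ increases at most at a bounded rate. We claim that $y(\tau_0+2)\le\max(y(\tau_0),C)$ for every $\tau_0\le T-2$.

If $B(\tau_0+2)\le B(\tau_0)-2C_0$, the claim follows from \eqref{mean}. Assume the opposite. Since $p\le2$, we have $(\partial_\tau-\Delta)e^v\le(1+C_F)e^v$, and $e^v=1$ on $\partial\Omega$. The $L^1$--$L^\infty$ bound for the heat semigroup and $v\ge-C$ give
\[
e^{B(\tau_0)-2C_0}\le e^{B(\tau_0+2)}\le C\into e^{v(\tau)}\qquad\text{for }\tau\in[\tau_0,\tau_0+1].
\]
For these $\tau$ we also have $v(\tau)\le B(\tau_0)+C_F$. Hence, for a suitable constant $C'$, the set $\{v(\tau)\ge B(\tau_0)-C'\}$ has Lebesgue measure bounded from below, and so has its $\varpi$-measure. By \eqref{poinc} and \eqref{mean}, the function $Y=B(\tau_0)-C'-a$ satisfies $Y'\le-cY_+^p+C_0$ on $[\tau_0,\tau_0+1]$. As $p>1$, this implies $Y(\tau_0+1)\le C$, and the claim follows.

Therefore $y\le C$. Together with \eqref{mean}, this gives $B(\tau')\ge B(\tau)-C-C_0(\tau'-\tau)$ for $\tau'\ge\tau$, which completes the first statement. If $t\le T-1$, the function $U=u+A(t)$ is bounded in $L^\infty(t,t+1;L^1(\varpi\,dx))$ and satisfies $-U_t-\Delta U\le C_F$. The local maximum principle gives the second statement. If $t>T-1$, then $u(t)$ is bounded and there is nothing to prove.
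\end{proof}

Fix $L\ge1$. We call $K$ a \emph{level at time $t$} if $A(t)+1\le K\le A(t)+L$, and we then set
\begin{equation}\label{level}
\eps=\Psi^{-1}(K),\qquad\sigma=d+\eps,\qquad\rho=\Psi^{-1}(u(t)+K).
\end{equation}
Note that $\rho=\eps$ on $\partial\Omega$. From now on constants may depend on $L$. By Lemma \ref{lem:osc}, if $L$ is large, the same level can be used on a time interval of given length. Changing the level, or moving $t$ by a bounded amount, changes $\eps$ and $\sigma$ only by bounded factors. When such factors do not matter, we write $\eps(t)$ without specifying the level.

\begin{prop}\label{prop:layer}
We have $\rho\asymp\sigma$ and $|\nabla\rho|\le C$, hence $|\nabla u|\le C\sigma^{-\beta}$. Moreover, after decreasing $\theta$,
\[
|\rho/\sigma-1|+|\nabla\rho-\nabla d|\le C\sigma^\theta\quad\text{if }p<2,\qquad\quad\|\rho\|_{C^{1,3/4}(\overline\Omega)}\le C\quad\text{if }p=2 .
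\]
\end{prop}

\begin{proof}
Let $r_0$ be small. If $\eps\ge r_0/4$, then $u$ is bounded on $[t,\min(t+1,T)]$. The claims then follow from the $C^{1,a}$ estimates for equations with at most quadratic growth in the gradient \cite[Chapters IV--V]{LSU}. So we assume $\eps<r_0/4$, which forces $t\le T-1$.

\emph{Step 1.} Let $\Psi_1(r)=c_p\int_r^1s^{\frac12-\beta}ds$ and $V_\pm=\Psi\pm\Psi_1$, so that $V_\pm'=-c_pr^{-\beta}(1\pm\sqrt r)$. In $\Gamma_{r_0}$ we compute
\[
\cH[V_\pm(\sigma)]=\pm\tfrac32c_p\,\sigma^{-\beta-\frac12}+O(\sigma^{-\beta}).
\]
We choose $r_0$ such that $\pm\cH[V_\pm(\sigma)]\ge C_F+C_1$ there. Then
\[
U_\pm(s,x)=V_\pm(\sigma(x))-K\pm\big(C_2+C_1(s-t)\big)
\]
are a supersolution and a subsolution in $(t,T)\times\Gamma_{r_0}$. For large $C_2$ we have $U_-\le u\le U_+$ on the parabolic boundary. On $\partial\Omega$ this holds because $\Psi(\eps)=K$. On $\{d=r_0\}$ it follows from Lemma \ref{lem:osc}. At $s=T$ we use $V_-(\sigma)\le K$, $V_+(\sigma)\ge0$ and $K\le C+C_1(T-t)$. By comparison,
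\begin{equation}\label{barrier}
|u+K-\Psi(\sigma)|\le C+\Psi_1(\sigma)\qquad\text{in }[t,t+1]\times\Gamma_{r_0}.
\end{equation}
Together with Lemma \ref{lem:osc} and $u(t)+K\ge1$, this gives $\rho\asymp\sigma$.

\emph{Step 2.} If $p=2$, the function $\rho=e^{-u-K}$ is bounded on $[t,t+1]\times\Omega$. It is constant on the lateral boundary and solves $\rho_t+\Delta\rho=f\rho$. Linear theory gives the $C^{1,3/4}$ bound at time $t$.

If $p<2$, the right-hand side of \eqref{barrier} is at most $C\sigma^{1-\beta+\theta_0}$, where $\theta_0=\min(\frac14,\beta-1)$. Fix $x_0$ with $r=\sigma(x_0)\le r_0/2$. For $0\le s\le1$, $|y|\le\frac12$ and $x_0+ry\in\Omega$, set
\[
\tilde u(s,y)=r^{\beta-1}\big(u(t+r^2s,x_0+ry)+K\big).
\]
This function is bounded and solves $-\tilde u_s+\cH[\tilde u]=r^{\beta+1}f$. It is constant on the rescaled boundary. By the local estimates of \cite{LSU}, $\tilde u(0,\cdot)$ is bounded in $C^{1,a}$ for $|y|\le\frac14$. It differs by $O(r^{\theta_0})$ from $\Psi(\sigma(x_0+ry)/r)$, which is bounded in $C^2$. By interpolation, the two gradients at $y=0$ differ by $O(r^\theta)$. Thus $\nabla u=-c_p\sigma^{-\beta}(\nabla d+O(\sigma^\theta))$ at $(t,x_0)$, which gives the claims at $x_0$. Where $\sigma>r_0/2$ we have $d>r_0/4$, and interior estimates suffice.
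\end{proof}

\section{The Fokker--Planck equation}

The drift $b$ is of size $1/\sigma$, so it is not bounded uniformly in $T$. Its precise form nevertheless forces $m$ to be small near the boundary.

\begin{prop}\label{prop:m}
For $t\ge1$ (and $t\le T-1$ in the second estimate) we have
\begin{equation}\label{mL2}
\into m(t)^2\sigma^{\theta-2\beta-1}\le C,\qquad\int_t^{t+1}\!\!\into\frac{m^2}{d^2}\,\sigma^{\theta-2\beta-1}\le C .
\end{equation}
Consequently, for every $r>0$,
\begin{equation}\label{UI}
\int_t^{t+1}\!\!\int_{\Gamma_r}\frac md\,\sigma^{\theta-\beta-1}\le Cr^{\theta/2}.
\end{equation}
\end{prop}

\begin{proof}
Estimate \eqref{UI} follows from \eqref{mL2} by the Cauchy--Schwarz inequality, since $\int_{\Gamma_r}\sigma^{\theta-1}\le Cr^\theta$. To prove \eqref{mL2}, we use one level on $[t-1,\min(t+1,T)]$.

If $p=2$, we use the Hopf--Cole transform. The function $\psi=m/\rho$ solves $\psi_t-\Delta\psi+f\psi=0$, vanishes on $\partial\Omega$, and satisfies $\into\psi(t-1)\,d\le C$. For times in $[1,2]$, the Dirichlet heat kernel is at most $Cd(x)d(y)$. Hence $m\le Cd\sigma$ from time $t$ on, and \eqref{mL2} follows.

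If $p<2$, then $b=-p'\nabla d/\sigma+O(\sigma^{\theta-1})$ by Proposition \ref{prop:layer}. Let $k=p'-\theta/2$, write $m=\sigma^kh$, and set
\[
Y=\into\sigma h^2=\into m^2\sigma^{\theta-2\beta-1},\qquad Z=\into\Big(\sigma|\nabla h|^2+\frac{h^2}\sigma\Big).
\]
Testing the equation with $\sigma^{1-k}h$ we obtain
\[
\frac{Y'}2+\into\sigma|\nabla h|^2+(p'-k)(k-1)\into\frac{h^2|\nabla d|^2}\sigma\le-\frac\beta2\into h^2\Delta d+C\into\sigma^\theta\Big(h|\nabla h|+\frac{h^2}\sigma\Big).
\]
Here $(p'-k)(k-1)>0$, and $|\nabla d|=1$ where $\sigma$ is small. By Young's inequality,
\begin{equation}\label{YZ}
Y'+cZ\le CY .
\end{equation}
We conclude by Nash's method \cite{N}. The function $g=\sigma^{1/2}h\in H_0^1(\Omega)$ satisfies
\[
\|g\|_2^2=Y,\qquad\|\nabla g\|_2^2+\|g/\sigma\|_2^2\le CZ,\qquad\into g\,\sigma^{k-\frac12}\le1 .
\]
Splitting $\Omega$ at $\sigma=r$, we get $\|g\|_1\le r^{\frac12-k}+CrZ^{1/2}$ for every $r>0$. Hence $\|g\|_1\le CZ^{\frac12-\frac1{2k+1}}$. Nash's inequality $\|g\|_2^{n+2}\le C\|g\|_1^2\|\nabla g\|_2^n$ now gives $Z\ge cY^{1+\eta}$ for some $\eta>0$. By \eqref{YZ}, we have $Y\le C$ from time $t$ on, whatever the value of $Y(t-1)$. Then \eqref{YZ} gives $\int_t^{t+1}Z\le C$, and Hardy's inequality $\|g/d\|_2\le C\|\nabla g\|_2$ completes the proof.
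\end{proof}

\subsection{The loss of mass}
If $\phi$ vanishes on $\partial\Omega$, then $\frac d{dt}\into\phi m=\into m\cL\phi$. We fix a level on a time interval and take $\phi=1-(\eps/\rho)^a$ with $a>0$. This gives
\begin{equation}\label{flux}
\frac d{dt}\Big(\into m\rho^{-a}-\eps^{-a}M\Big)=\into m\,\cL\rho^{-a}.
\end{equation}
By \eqref{change} and the equation of $u$,
\begin{equation}\label{Lrho}
\cL\rho^{-a}=a\rho^{-a-2}\big((a+1-\beta)|\nabla\rho|^2-|\nabla\rho|^p\big)-\frac a{c_p}f\rho^{\beta-a-1}.
\end{equation}
For $a=\beta$ the leading term cancels, and Proposition \ref{prop:layer} yields
\begin{equation}\label{Lbeta}
|\cL\rho^{-\beta}|\le C\sigma^{\theta-\beta-2}.
\end{equation}

\begin{prop}\label{prop:loss}
(a) For $1\le t\le T-1$ we have $M(t)-M(t+1)\le C\eps(t)^\beta$.

(b) For each $\eta>0$ there is $c_\eta>0$ such that $M(t+1)\le(1-c_\eta)M(t)$ whenever $\eps(t)\ge\eta$ and $t\le T-1$.

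(c) Along a sequence of solutions with $A(0)\to\infty$, we have $M(t)\to1$ for every fixed $t$.
\end{prop}

\begin{proof}
Part (a) follows from \eqref{flux} with $a=\beta$, from \eqref{Lbeta}, and from Proposition \ref{prop:m}.

In (b) we have $|b|\le C_\eta$ on $[t,t+1]$. The diffusion with drift $-b$ must therefore exit during this interval if $\sqrt2\,|B_{t+1}-B_t|>\operatorname{diam}\Omega+C_\eta$. This event has a fixed positive probability.

For (c) we use one level on $[0,t]$ and take $a=\frac12$; constants may now depend on $t$. The first term in \eqref{Lrho} is nonpositive where $\sigma$ is small, so $\cL\rho^{-1/2}\le C\rho^{-1/2}$. By \eqref{flux}, the function $X=1-M+\into m(\eps/\rho)^{1/2}$ satisfies $X'\le CX$. Finally, $X(0)\le C\into m_0(\eps/\sigma)^{1/2}\to0$ by dominated convergence.
\end{proof}

\section{The Mean Field Games system}

\subsection{A family of monotonicity inequalities}
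Fix $\bar M\in[0,1]$ and define
\[
K(t)=K_{\bar M}(t)=\into(\bar u-u(t))\,\bar\mu .
\]
Proposition \ref{prop:layer}, used with the level $A+1$, gives $0\le\into(u+A)\bar\mu\le C$. Hence $A+L_0-C\le K\le A+L_0$. We fix $L_0$, and then $L$, so large that $K(t)$ is a level at all times $s$ with $|s-t|\le1$. Let $\eps(t),\sigma,\rho$ be given by \eqref{level} with this level. We compare $u$ with a version of $\bar u$ which vanishes on the boundary:
\[
w=\Psi(\bar\rho+\eps(t))-K(t),\qquad z=u-w .
\]
Finally, we set
\begin{gather*}
R=\into z\,(m-\bar m),\qquad\cD=\into\bar m\,\cE(\nabla u,\nabla w)+\into(f-\bar f)(m-\bar m),\\
\omega=\|\sigma^{-\beta}(m-\bar m)\|_{L^2},\qquad\Xi=\eps+\into\frac{|m-\bar m|}d\,\sigma^{\theta-\beta-1}+\into\sigma^{\beta-1}|\nabla z| .
\end{gather*}

\begin{prop}\label{prop:key}
We have $|\dot K|\le C$ and
\begin{equation}\label{Kdot}
\dot K=\bar\lambda+\into(f-\bar f)\bar\mu-\into\cE(\nabla u,\nabla\bar u)\bar\mu .
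\end{equation}
Let now $\bar M>0$; the constants below depend on a positive lower bound for $\bar M$. For $t\ge1$, the quantities $R$, $\cD$, $\omega$ and $\int_t^{\min(t+1,T)}\Xi$ are bounded, and
\begin{equation}\label{key}
\dot R+\cD\le(\dot K-\bar\lambda)(M-\bar M)+C\eps\,\Xi,\qquad\|\sigma^\beta z\|_{L^2}\le C(\sqrt\cD+\eps).
\end{equation}
Consequently, for every Lipschitz function $\zeta$ with compact support in $(1,T)$,
\begin{equation}\label{weak}
\frac12\int\zeta^2\cD\,dt\le\int\zeta^2(\dot K-\bar\lambda)(M-\bar M)\,dt+C\int\big(\zeta^2\eps\,\Xi+\omega^2\dot\zeta^2\big)\,dt .
\end{equation}
If \eqref{coer} holds, we also have
\begin{equation}\label{cacc}
\int\zeta^2\big(\cD+|\dot K-\bar\lambda|^2\big)\,dt\le C\int\Big(\zeta^2\big(|M-\bar M|^2+\eps\,\Xi\big)+\dot\zeta^2\Big)\,dt .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1.} We integrate the equation of $u-\bar u$ against $\bar\mu$ and use Lemma \ref{lem:stat}(a). This gives \eqref{Kdot}. Since $|\nabla u|+|\nabla w|+|\nabla\bar u|\le Cd^{-\beta}$, both $\dot K$ and $\cD$ are bounded.

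Next we estimate the last term of $\Xi$. If $p<2$, Proposition \ref{prop:layer} and \eqref{rhobar} give
\begin{equation}\label{gz1}
\sigma^{\beta-1}|\nabla z|\le Cd^{\theta-1}.
\end{equation}
If $p=2$, let $h=\rho-\bar\rho-\eps$. Both $h$ and $\bar\rho$ vanish on $\partial\Omega$, so their gradients are normal there. Taylor's formula gives $|\bar\rho\nabla h-h\nabla\bar\rho|\le C\|h\|_{C^{1,1/2}}d^{3/2}$. Since $z=-\log\big(1+\frac h{\bar\rho+\eps}\big)$, we obtain
\begin{equation}\label{gz2}
\into|\nabla z|\le C\|h\|_{C^{1,1/2}}\into\Big(d^{-1/2}+\frac\eps{\sigma^2}\Big)\le C\|h\|_{C^{1,1/2}(\overline\Omega)} .
\end{equation}
In both cases $\into\sigma^{\beta-1}|\nabla z|\le C$. The bounds on $\omega$ and on the integrals of $\Xi$ now follow from Proposition \ref{prop:m}.

\emph{Step 2.} We compute the equation of $w$. Let $\tau=\bar\rho/(\bar\rho+\eps)$, so that $1-\tau\le C\eps/\sigma$. We have $\nabla w=\tau^\beta\nabla\bar u$ and $p|\nabla w|^{p-2}\nabla w=\tau\bar b$. Applying \eqref{change} to $\bar\rho$ and to $\bar\rho+\eps$, we find
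\[
\cH[w]=\tau^\beta(\bar f-\bar\lambda)-\beta c_p\,\eps\,\frac{|\nabla\bar\rho|^p-|\nabla\bar\rho|^2}{\bar\rho\,(\bar\rho+\eps)^{\beta+1}},\qquad -w_t=\dot K\big(1-(1-\tau)^\beta\big).
\]
The difference $|\nabla\bar\rho|^p-|\nabla\bar\rho|^2$ is $O(d^\theta)$ by \eqref{rhobar}, and it vanishes if $p=2$. Therefore
\[
-z_t-\Delta z+|\nabla u|^p-|\nabla w|^p=g:=f-\bar f-(\dot K-\bar\lambda)+\eps\,O\big(d^{-1}\sigma^{\theta-\beta-1}\big).
\]

\emph{Step 3.} The function $z$ is Lipschitz in $x$ and vanishes on $\partial\Omega$. The formula for $\cH[w]$ shows that $\Delta z\in L^1$. As $m$ is bounded for positive times, we can use $z$ as a test function:
\[
\frac d{dt}\into zm=-\into m\,\cE(\nabla w,\nabla u)-\into gm .
\]
On the other hand, Lemma \ref{lem:stat}(a) gives
\[
\frac d{dt}\into z\bar m=\into\bar m\,\cE(\nabla u,\nabla w)-\into(1-\tau)\bar m\,\bar b\cdot\nabla z-\into g\bar m .
\]
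We subtract, and use $\cE\ge0$ and $(1-\tau)\bar m|\bar b|\le C\eps\sigma^{\beta-1}$. This proves the first inequality in \eqref{key}.

Since $\beta(2-p)=\beta-1$, the lower bound for $\cE$ and \eqref{F2} give
\begin{equation}\label{Dlow}
\cD\ge c\into d^{2\beta}|\nabla z|^2 .
\end{equation}
Moreover $\into z\bar\mu=\into(\Psi(\bar\rho)-\Psi(\bar\rho+\eps))\bar\mu=O(\eps)$. By \eqref{poinc}, $\|d^\beta z\|_{L^2}\le C(\sqrt\cD+\eps)$. In $\Gamma_\eps$ we have $|z|\le Cd\,\eps^{-\beta}$, hence $\sigma^\beta|z|\le C\eps$. Elsewhere $\sigma\le2d$. This proves the second inequality in \eqref{key}.

It follows that $|R|\le C\omega(\sqrt\cD+\eps)$, so $R$ is bounded. To get \eqref{weak}, we multiply the first inequality in \eqref{key} by $\zeta^2$, integrate by parts, and use
\[
2|\zeta\dot\zeta R|\le\tfrac12\zeta^2\cD+\zeta^2\eps^2+C\omega^2\dot\zeta^2 .
\]

\emph{Step 4.} We have the identity
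\[
\cE(\nabla u,\nabla\bar u)=\cE(\nabla u,\nabla w)+\cE(\nabla w,\nabla\bar u)-(1-\tau)\bar b\cdot\nabla z,
\]
and $\cE(\nabla w,\nabla\bar u)\le C(1-\tau)^2|\nabla\bar u|^p$. Since $\into(1-\tau)^2\le C\eps$, Step 1 gives $\into\cE(\nabla u,\nabla\bar u)\bar\mu\le C(\cD+\eps)$. Under \eqref{coer} we also have $\|f-\bar f\|_{L^2}^2\le C\cD$. As $\cD$ is bounded, \eqref{Kdot} yields $|\dot K-\bar\lambda|^2\le C(\cD+\eps^2)$. Now \eqref{cacc} follows from \eqref{weak} and Young's inequality.
\end{proof}

\subsection{Selection of the mass}

\begin{proof}[Proof of Theorem \ref{thm1}]
By assumption, $\lambda<0$ on $[0,M_*)$ and $\lambda>0$ on $(M_*,1]$.

\emph{Step 1.} Let $\bar M>0$ with $\bar\lambda\neq0$, and let $\delta>0$. Suppose that $M\ge\delta$ and $\operatorname{sgn}(\bar\lambda)(M-\bar M)\ge\delta$ on an interval $[t_1,t_2]$. We claim that
\begin{equation}\label{drift}
\operatorname{sgn}(\bar\lambda)\big(A(t_2)-A(t_1)\big)\ge\tfrac12|\bar\lambda|(t_2-t_1)-C_{\bar M,\delta}.
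\end{equation}
By Lemma \ref{lem:osc} we may assume that $t_1,t_2$ are positive integers. We divide the first inequality in \eqref{key} by $|M-\bar M|$ and integrate. The integral of $\dot R/|M-\bar M|$ is bounded, because $R$ is bounded and $1/|M-\bar M|$ is bounded and monotone. The error term is at most $C\sum_{t_1\le j<t_2}\eps(j)$. Since $M\ge\delta$, Proposition \ref{prop:loss}(b) bounds the number of indices $j$ with $\eps(j)\ge\eta$. So the sum is at most $\eta(t_2-t_1)+C_{\eta,\delta}$. We take $\eta$ small and recall that $K-A$ is bounded. This proves \eqref{drift}.

\emph{Step 2.} We bound $M$ from above. Let $M_*+2\delta<1$, and let $t_+$ be the last time at which $M\ge M_*+2\delta$. By \eqref{drift} with $\bar M=M_*+\delta$, we have $A(t)\ge ct-C$ on $[0,t_+]$. Since $A$ is bounded on $[T-1,T]$, for large $T$ we have $t_+<T-1$ and $M(t_+)=M_*+2\delta$. For $1\le t\le t_+$, Proposition \ref{prop:loss}(a) gives
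\[
M(t)-M(t_+)\le C\sum_{j\ge0}\Psi^{-1}\big(1+(c(t+j)-C)_+\big)^\beta .
\]
By \eqref{psi}, the right-hand side tends to zero as $t\to\infty$. Hence $M\le M_*+3\delta$ on $[t_\delta,T]$, for some $t_\delta$ independent of $T$.

\emph{Step 3.} We bound $M$ from below. Let $M_*>0$, so that $\lambda(0)<0$. Take $\delta<M_*/3$ so small that $\|f-F(\cdot,0)\|_\infty\le|\lambda(0)|/2$ whenever $M\le\delta$. Suppose that $M$ reaches the value $M_*-2\delta$, for the first time at $t_-$.

While $\delta\le M\le M_*-2\delta$, we apply \eqref{drift} with $\bar M=M_*-\delta$. While $M\le\delta$, formula \eqref{Kdot} with $\bar M=0$ gives $\dot K_0\le\lambda(0)/2$. Together these yield $A(t)\ge c(T-t)-C$ on $[t_-,T]$. For large $T$, Proposition \ref{prop:loss}(c) then excludes $t_-\le1$. Summing Proposition \ref{prop:loss}(a) as before, we get $M(t_-)-M(t)\le\delta$ whenever $t\ge t_-$ and $T-t$ is large enough.

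Steps 2 and 3 show that $M(t)\to M_*$ as $\ell\to\infty$. If $M_*=0$, this is the stated $L^1$ convergence.

\emph{Step 4.} We prove (i). Let $\bar u$ solve \eqref{erg} with $\bar M=0$. For small $\delta,r>0$, the function $V(x)=(1-\delta)\bar u(x+r\nabla d(x))$ belongs to $C^2(\overline\Omega)$. By Proposition \ref{prop:PR}, $|D^2\bar u|\le C(1+|\nabla\bar u|^p)$. Therefore
\[
\cH[V]\le F(x,0)-\lambda(0)+C(\delta+r)+(Cr-c\delta)\,|\nabla\bar u(x+r\nabla d)|^p .
\]
Choosing $r\ll\delta\ll1$, we get $\cH[V]\le F(x,0)-\lambda(0)/2$. By Step 2, the right-hand side is at most $f$ on $[t_0,T]$, for some $t_0$ independent of $T$. Comparison gives $u\ge V-C$ there. Hence $A$ is bounded on $[0,T]$, and Proposition \ref{prop:loss}(b) yields $M(t)\le Ce^{-ct}$.

The solution $u_\infty$ exists because $\lambda(0)>0$ \cite[Proposition 2.2]{BPT}, and it is Lipschitz since $p\le2$. The difference $u-u_\infty$ solves a backward linear Dirichlet problem with bounded drift and source $f-F(\cdot,0)$. The evolution operator of this problem decays exponentially in $L^\infty$, by the argument for Proposition \ref{prop:loss}(b). Thus $u(t)\to u_\infty$ uniformly as $\ell\to\infty$.

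\emph{Step 5.} We prove (ii). Take $\bar M=M_*>0$. Since $M\to M_*$, Proposition \ref{prop:loss}(b) gives $\eps\to0$, that is, $K\to\infty$.

Consider a sequence with $\ell(t_k)\to\infty$. In \eqref{weak} we take $\zeta=(1-|t-t_k|/S)_+$. This gives $\limsup_k\int\zeta^2\cD\le C/S$ for every $S$. Hence $\cD(t_k+\cdot)\to0$ in $L^1_{loc}(\R)$, and \eqref{key} shows that $(u+K)(t_k+\cdot)\to u_*$ in $L^2_{loc}(\R\times\Omega)$. By interior estimates and $|\dot K|\le C$, the functions $u+K$ and $\nabla u$ are locally equicontinuous in $(t,x)$. So they converge locally uniformly to $u_*$ and $\nabla u_*$.

The densities $m(t_k+\cdot)$ are locally bounded and equicontinuous as well. By Proposition \ref{prop:m}, every limit has mass $M_*$ and satisfies the assumptions of Lemma \ref{lem:stat}(b). Thus $m(t_k+\cdot)\to m_*$ locally uniformly, and in $L^1(\Omega)$ by \eqref{mL2}. Dominated convergence in \eqref{Kdot} gives $\dot K\to\lambda(M_*)$. The last assertion follows by integrating $\dot K$ over $[t,T]$.
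\end{proof}

\begin{rem}\label{rem:flat}
The assumption on the zeros of $\lambda$ cannot be dropped. Let $p=2$, $G=0$, $m_0\in C_c(\Omega)$, and let $-F$ be the constant equal to the first Dirichlet eigenvalue of $-\Delta$. Then $\lambda\equiv0$. Let $\phi_1>0$ be the $L^2$-normalized eigenfunction and $\kappa_0=\int_{\partial\Omega}|\nabla\phi_1|$. The functions $e^{-u}$ and $me^u$ solve linear equations. Expanding in eigenfunctions, we find $e^{-u(t)}=\kappa_0(T-t)\phi_1+O(1)$ and $T(me^u)(sT)\to\phi_1/\kappa_0$. Hence $M(sT)\to1-s$ for all $s\in(0,1)$.
\end{rem}

\subsection{The reduced dynamics}
From now on the assumptions of Theorem \ref{thm2} are in force. Unless stated otherwise, $K$ and $\eps$ refer to $\bar M=M_*$. We set $N=M-M_*$.

\begin{lem}\label{lem:small}
(a) As $\ell\to\infty$ and $\bar M\to M_*$, we have $K_{\bar M}-K\to0$. Moreover, the quantities $\omega(t)$ and $\int_t^{t+1}\Xi$ associated with $\bar M$ tend to zero.

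(b) The limit \eqref{kappa} exists in $(0,\infty)$, and $N(t)-N(t+1)\sim\kappa\,\eps(t)^\beta$ as $\ell\to\infty$.
\end{lem}

\begin{proof}
(a) We have $K_{\bar M}-K=\into(\bar u-u-K)\bar\mu$. This tends to zero by Theorem \ref{thm1}, Lemma \ref{lem:lambda} and dominated convergence. The same two results show that $m-\bar m\to0$ and $\nabla z\to0$ locally uniformly. By \eqref{mL2} and \eqref{UI}, the contribution of $\Gamma_r$ to $\omega$, and to the time integral of the second term of $\Xi$, is uniformly small for small $r$ and $\eps$. For the last term of $\Xi$ we use \eqref{gz1} if $p<2$. If $p=2$ we use \eqref{gz2}: the function $h$ is bounded in $C^{1,3/4}(\overline\Omega)$ and tends to zero pointwise, hence in $C^{1,1/2}(\overline\Omega)$.

(b) We use the level $K(t)$ on $[t,t+1]$. Since $\dot K\to0$, we have $\rho\to\rho_*$ in $C^1_{loc}(\Omega)$, uniformly on this interval. We integrate \eqref{flux} with $a=\beta$. By \eqref{mL2}, the values of $\into m\rho^{-\beta}$ at $t$ and at $t+1$ have the same limit. By \eqref{Lrho}, \eqref{Lbeta} and \eqref{UI},
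\[
\eps(t)^{-\beta}\big(N(t)-N(t+1)\big)\to\into m_*\,(\Delta-\bar b\cdot\nabla)\rho_*^{-\beta},
\]
and the last integral converges absolutely. Since $\dive J=0$, its restriction to $\{\rho_*>r\}$ equals $\beta r^{-\beta-1}\int_{\{\rho_*=r\}}m_*|\nabla\rho_*|\,dS$. So the integral equals $\kappa$. It is positive because $m_*\asymp\rho_*^{\beta+1}$ and $|\nabla\rho_*|\ge c$ near $\partial\Omega$.
\end{proof}

The next proposition is the rigorous form of \eqref{ode}. The horizon and the solution may depend on $k$.

\begin{prop}\label{prop:scal}
Let $S_k\to\infty$ and $\delta_k\to0$, with $S_k\delta_k\ge1$ and $|N(t_k)|\le C\delta_k$. Let $I\ni0$ be an open interval. For $t=t_k+S_ks$, assume that, locally uniformly in $s\in I$,
\[
\ell(t)\to\infty,\qquad\eps(t)=O(\delta_k^2),\qquad g_k(s):=S_k\eps(t)^\beta/\delta_k=O(1).
\]
Then, along a subsequence, the functions
\[
q_k(s)=\frac{N(t)}{\delta_k},\qquad y_k(s)=\frac{K(t)-K(t_k)}{S_k\delta_k},\qquad\Lambda_k(\bar q)=\frac{\lambda(M_*+\delta_k\bar q)}{\delta_k}
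\]
converge locally uniformly to $q$, $y$ and $\Lambda$. The function $q$ is nonincreasing, $\Lambda$ is strictly increasing, $\Lambda(0)=0$, and
\[
y'=\Lambda(q)\quad\text{in }I .
\]
If $g_k\to g$ locally uniformly, then also $q'=-\kappa g$.
\end{prop}

\begin{proof}
The statements on $\Lambda_k$ follow from Lemma \ref{lem:lambda}. By Lemma \ref{lem:small}(b), $|q_k(s)-q_k(s')|\le C(|s-s'|+1/S_k)$ on compact subsets of $I$. This gives the convergence of $q_k$. Summing the same lemma over unit intervals gives $q'=-\kappa g$.

Fix $\bar q\in\R$ and take $\bar M=M_*+\delta_k\bar q$. Define $\bar y_k$ as $y_k$, with $K_{\bar M}$ in place of $K$. By Lemma \ref{lem:small}(a) and $S_k\delta_k\ge1$, we have $\bar y_k-y_k\to0$ locally uniformly. Let $\zeta\in C_c^1(I)$. We use the test function $\zeta((t-t_k)/S_k)$ in \eqref{cacc} and divide by $S_k\delta_k^2$. This gives
\[
\int_I\zeta^2\,|\bar y_k'-\Lambda_k(\bar q)|^2\,ds\le C_{\zeta,\bar q}\big(1+(S_k\delta_k)^{-2}\big).
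\]
The case $\bar q=0$ yields a subsequence along which $y_k\to y$ locally uniformly. Along it, $\bar y_k'\rightharpoonup y'$ in $L^2_{loc}(I)$ for every $\bar q$.

We now do the same in \eqref{weak}. The error terms vanish in the limit, by Lemma \ref{lem:small}(a) and $\eps=O(\delta_k^2)$. We obtain
\[
\int_I\zeta^2\,\big(y'-\Lambda(\bar q)\big)(q-\bar q)\,ds\ge0 .
\]
Hence, for almost every $s$, $(y'(s)-\Lambda(\bar q))(q(s)-\bar q)\ge0$ for all rational $\bar q$. Letting $\bar q\to q(s)$ from both sides gives $y'(s)=\Lambda(q(s))$.
\end{proof}

\subsection{Sharp rates}

\begin{proof}[Proof of Theorem \ref{thm2}]
We write $\ell_k=\ell(t_k)$ and $\eps_k=\eps(t_k)$, and we pass to subsequences without mention. Note that $2\alpha\beta=1+\alpha$ and $2\alpha(\beta-1)=1-\alpha\ge0$. By \eqref{psi},
\begin{equation}\label{Kscal}
\ell_k^{\alpha-1}\big(K(t)-K(t_k)\big)=\Psi\big(\ell_k^{2\alpha}\eps(t)\big)-\Psi\big(\ell_k^{2\alpha}\eps_k\big).
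\end{equation}

\emph{Step 1: $\eps\le C\ell^{-2\alpha}$.} Otherwise there are solutions and maximum points $t_k$ of $\eps\ell^{2\alpha}$ such that $\eps_k\ell_k^{2\alpha}\to\infty$. Then $\ell_k\to\infty$, and $\eps\le4\eps_k$ for $|t-t_k|\le\ell_k/2$. Take
\[
\delta_k=|N(t_k)|+\sqrt{\eps_k},\qquad S_k=\eps_k^{1-\beta}/\delta_k\le\eps_k^{-1/(2\alpha)}=o(\ell_k).
\]
By Theorem \ref{thm1}, $\delta_k\to0$. So Proposition \ref{prop:scal} applies with $I=\R$, and
\[
y_k=\Psi(\eps/\eps_k)-\Psi(1)\ge\Psi(4)-\Psi(1).
\]
The limit $y$ is concave and bounded from below on $\R$. Hence $y\equiv0$ and $q\equiv0$. It follows that $\eps/\eps_k\to1$ and $\eps_k/\delta_k^2\to1$, so $g_k\to1$. Then $q'=-\kappa$, a contradiction.

\emph{Step 2: $\eps\ge c\,\ell^{-2\alpha}$.} First, $A(0)$ is bounded uniformly in $T$, by Proposition \ref{prop:loss}(c), Theorem \ref{thm1} and $M_*<1$. So is $A(T)$. By Lemma \ref{lem:osc}, $\eps$ is bounded from below where $\ell$ is bounded.

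If the claim fails, there are therefore minimum points $t_k$ of $\eps\ell^{2\alpha}$ with $\eps_k\ell_k^{2\alpha}\to0$ and $\ell_k\to\infty$. By Step 1, Proposition \ref{prop:scal} applies with
\begin{equation}\label{scal2}
S_k=\ell_k,\qquad\delta_k=|N(t_k)|+\ell_k^{-\alpha},\qquad I=(-1,1).
\end{equation}
We claim that $g_k=(\ell_k^{2\alpha}\eps)^\beta/(\delta_k\ell_k^\alpha)$ tends to zero. This is clear if $\delta_k\ell_k^\alpha\to\infty$. If $\delta_k\ell_k^\alpha$ is bounded, the left-hand side of \eqref{Kscal} equals $\delta_k\ell_k^\alpha y_k$ and is locally bounded. Then $\ell_k^{2\alpha}\eps\to0$ locally uniformly, and again $g_k\to0$. Thus $q$ is constant and $y$ is linear.

Suppose that $t_k$ lies in the first half of the time interval; otherwise replace $1+s$ by $1-s$ below. Then $\ell(t_k+\ell_ks)\le\ell_k(1+s)$, and minimality gives $\eps/\eps_k\ge(1+s)^{-2\alpha}$. With $Q_k=\ell_k\delta_k\eps_k^{\beta-1}$, this reads
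\[
Q_ky_k(s)=\Psi(\eps/\eps_k)-\Psi(1)\le\Phi(s):=\Psi\big((1+s)^{-2\alpha}\big)-\Psi(1).
\]
The function $\Phi$ is strictly concave and $\Phi(0)=0$, so no linear function lies below it. Hence $Q_k\to\infty$. This forces $y\le0$, and therefore $y\equiv0$ and $q\equiv0$. But then $\delta_k\sim\ell_k^{-\alpha}$, and $Q_k\sim(\ell_k^{2\alpha}\eps_k)^{\beta-1}$ is bounded. This is a contradiction.

\emph{Step 3: $|N|\le C\ell^{-\alpha}$.} Suppose that $|N(t_k)|\ell_k^\alpha\to\infty$, and use the scaling \eqref{scal2}. By Steps 1 and 2, the right-hand side of \eqref{Kscal} is locally bounded. Hence $y\equiv0$, while $|q(0)|=1$. This contradicts $y'=\Lambda(q)$.

Together with Lemma \ref{lem:small}(b), Steps 1--3 prove the estimates on $M$ and $K$ in (i). For the last estimate we use \eqref{cacc} with $\bar M=M_*$. We take $\zeta$ supported in $[t-\ell/2,t+\ell/2]$, equal to $1$ on $[t-\ell/4,t+\ell/4]$, with $|\dot\zeta|\le4/\ell$. This gives
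\[
\int_{t-\ell/4}^{t+\ell/4}\cD\,ds\le C(\ell^{1-2\alpha}+\ell^{-1})\le C\ell^{1-2\alpha}.
\]
We conclude by \eqref{Dlow} and $\into d^{2\beta}|\nabla w-\nabla u_*|^2\le C\into(1-\tau)^2\le C\eps$.

\emph{Step 4: proof of (ii).} Since $\lambda$ is bi-Lipschitz, $\lambda'(M_*)>0$. Take any sequence with $\ell_k\to\infty$. The rescaled time intervals $\ell_k^{-1}((0,T)-t_k)$ converge to an interval $I\supset(-1,1)$ with at least one finite endpoint. We apply Proposition \ref{prop:scal} on $I$, with $S_k=\ell_k$ and $\delta_k=\ell_k^{-\alpha}$. By \eqref{Kscal} and Steps 1--3, the pair $(\ell_k^{2\alpha}\eps,\ell_k^\alpha N)$ converges locally uniformly to a solution $(e,q)$ of
\begin{equation}\label{limit}
\Psi(e)'=\lambda'(M_*)\,q,\qquad q'=-\kappa e^\beta,
\end{equation}
which satisfies
\begin{equation}\label{limitb}
e\asymp\operatorname{dist}(s,\partial I)^{-2\alpha},\qquad|q|\le C\operatorname{dist}(s,\partial I)^{-\alpha}.
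\end{equation}

These conditions determine $(e,q)$. Indeed, by \eqref{limit} the quantity $e_0=e-\gamma q^2$ is constant, so $q'=-\kappa(e_0+\gamma q^2)^\beta$. By \eqref{limitb}, $q\to+\infty$ at a finite left endpoint and $q\to-\infty$ at a finite right endpoint. If $I$ is a half-line, \eqref{limitb} forces $e_0=0$. If $I$ is bounded, then $q$ vanishes somewhere, so $e_0>0$. In this case $e_0$ is determined by
\[
\kappa|I|=\int_\R(e_0+\gamma q^2)^{-\beta}dq .
\]
In both cases, integration from a finite endpoint determines $q$, and hence $e$.

Finally, consider the explicit pair
\[
\eps_T(t)=\frac{\gamma\delta_T^2}{\sin^2\Theta(t/T)},\qquad N_T(t)=\delta_T\cot\Theta(t/T).
\]
Since $\Theta'=I_p(\sin\Theta)^{2-2\beta}$, the choice of $\delta_T$ gives $\dot N_T=-\kappa\eps_T^\beta$. As $\eps_T-\gamma N_T^2$ is constant, this pair solves \eqref{limit} on $(0,T)$. It also satisfies \eqref{limitb} there, uniformly in $T$, because $\sin\Theta(s)\asymp\min(s,1-s)^\alpha$. Both \eqref{limit} and \eqref{limitb} are invariant under our rescaling. By uniqueness, the rescalings of $(\eps_T,N_T)$ converge to the same limit $(e,q)$. Evaluating at $s=0$, we get $\eps(t_k)\sim\eps_T(t_k)$ and $N(t_k)-N_T(t_k)=o(\ell_k^{-\alpha})$. Since the sequence was arbitrary, the proof is complete.
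\end{proof}

\begin{thebibliography}{99}

\bibitem{BPT} Barles, G., Porretta, A., Tabet Tchamba, T. (2010). {\it On the large time behavior of solutions of the Dirichlet problem for subquadratic viscous Hamilton--Jacobi equations}. J. Math. Pures Appl., 94, 497--519.

\bibitem{CF} Campi, L., Fischer, M. (2018). {\it $N$-player games and mean-field games with absorption}. Ann. Appl. Probab., 28, 2188--2242.

\bibitem{CCMW} Cannarsa, P., Cheng, W., Mendico, C., Wang, K. (2023). {\it Weak KAM approach to first-order mean field games with state constraints}. J. Dynam. Differential Equations, 35.

\bibitem{C} Cardaliaguet, P. (2013). {\it Long time average of first order mean field games and weak KAM theory}. Dyn. Games Appl., 3, 473--488.

\bibitem{CLLP1} Cardaliaguet, P., Lasry, J.-M., Lions, P.-L., Porretta, A. (2012). {\it Long time average of mean field games}. Netw. Heterog. Media, 7, 279--301.

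\bibitem{CLLP2} Cardaliaguet, P., Lasry, J.-M., Lions, P.-L., Porretta, A. (2013). {\it Long time average of mean field games with a nonlocal coupling}. SIAM J. Control Optim., 51, 3558--3591.

\bibitem{CP} Cardaliaguet, P., Porretta, A. (2019). {\it Long time behavior of the master equation in mean field game theory}. Anal. PDE, 12, 1397--1453.

\bibitem{CCDE} Cecchin, A., Conforti, G., Durmus, A., Eichinger, K. (2024). {\it The exponential turnpike phenomenon for mean field game systems: weakly monotone drifts and small interactions}. Preprint.

\bibitem{CiP} Cirant, M., Porretta, A. (2021). {\it Long time behavior and turnpike solutions in mildly non-monotone mean field games}. ESAIM Control Optim. Calc. Var., 27, Paper 86.

\bibitem{DGR} Di Persio, L., Garbelli, M., Ricciardi, M. (2022). {\it The master equation in a bounded domain with absorption}. arXiv:2203.15583.

\bibitem{DMS} Ducasse, R., Mazanti, G., Santambrogio, F. (2020). {\it Second order local minimal-time mean field games}. arXiv:2005.11928.

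\bibitem{GR} Graber, J., Rosengartner, K. (2026). {\it Ergodic mean field games of controls with state constraints}. arXiv:2604.07550.

\bibitem{HCM} Huang, M., Caines, P.E., Malham\'e, R.P. (2006). {\it Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle}. Commun. Inf. Syst., 6, 221--251.

\bibitem{LSU} Lady\v zenskaja, O.A., Solonnikov, V.A., Ural'ceva, N.N. (1968). {\it Linear and Quasilinear Equations of Parabolic Type}. Amer. Math. Soc., Providence.

\bibitem{LLSC} Lasry, J.-M., Lions, P.-L. (1989). {\it Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints. I. The model problem}. Math. Ann., 283, 583--630.

\bibitem{LL} Lasry, J.-M., Lions, P.-L. (2007). {\it Mean field games}. Jpn. J. Math., 2, 229--260.

\bibitem{LP} Leonori, T., Porretta, A. (2007). {\it The boundary behavior of blow-up solutions related to a stochastic control problem with state constraint}. SIAM J. Math. Anal., 39, 1295--1327.

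\bibitem{Mi} Minty, G.J. (1962). {\it Monotone (nonlinear) operators in Hilbert space}. Duke Math. J., 29, 341--346.

\bibitem{N} Nash, J. (1958). {\it Continuity of solutions of parabolic and elliptic equations}. Amer. J. Math., 80, 931--954.

\bibitem{P} Porretta, A. (2018). {\it On the turnpike property for mean field games}. Minimax Theory Appl., 3, 285--312.

\bibitem{PR} Porretta, A., Ricciardi, M. (2024). {\it Ergodic problems for second-order mean field games with state constraints}. Commun. Pure Appl. Anal., 23, 620--644. arXiv:2310.02652.

\bibitem{PV} Porretta, A., V\'eron, L. (2006). {\it Asymptotic behavior of the gradient of large solutions to some nonlinear elliptic equations}. Adv. Nonlinear Stud., 6, 351--378.

\bibitem{Sar} Sardarli, M. (2021). {\it The ergodic mean field game system for a type of state constraint condition}. arXiv:2101.10564.

\end{thebibliography}
\end{document}
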